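\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newcommand{\CCI}{\hat{\mathbb C}}
\newcommand{\DD}{\mathbb D}
\newcommand{\NN}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\UU}{\mathcal U}
\newcommand{\BB}{\mathcal B_0}
\newcommand{\MM}{\mathfrak M_1}
\newcommand{\G}{\Gamma}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\diam}{\operatorname{diam}}

\begin{document}
\title{A short proof of the cooperation principle\\ in random complex dynamics\footnote{Mathematics Subject Classification: 37F10, 37H10. Keywords: random complex dynamics, rational semigroups, kernel Julia set, cooperation principle, hyperbolic metric.}}
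\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Sumi's Cooperation Principles I and II for random rational maps with empty kernel Julia set, including all twenty-one statements of the second principle. We extend the hyperbolic derivative from the Fatou set to an upper semicontinuous cocycle on the whole sphere. Compactness alone then shows that its mean decays exponentially. A maximum principle gives the limit of the transition operator explicitly, and the spectral statements reduce to diagonalizing a permutation. As a by-product, we obtain exponential convergence on H\"older functions even when a minimal set meets the Julia set.
\end{abstract}

\section{Introduction}

This paper concerns the random iteration of rational maps of the Riemann sphere $\CCI$. Its purpose is to simplify the proof of H.~Sumi's theorem that the averaged system is not chaotic when the maps cooperate.

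Random iteration of rational maps goes back to Forn\ae ss and Sibony \cite{FS}, who treated small perturbations of one map. The Fatou--Julia theory of rational semigroups was developed by Hinkkanen and Martin \cite{HM}. Sumi \cite{S1} connected the two subjects as follows. Let $\tau$ be a compactly supported probability measure on the space Rat of non-constant rational maps. Let $G$ be the semigroup generated by $\supp\tau$, with Fatou set $F$ and Julia set $J$. The {\bf kernel Julia set} is $J_{\ker}=\bigcap_{g\in G}g^{-1}(J)$, and the {\bf transition operator} is $M\varphi=\int\varphi\circ g\,d\tau(g)$. The central results of \cite{S1} are the following.

\begin{thm}[Cooperation Principle I, see Theorem~\ref{t:I}]
If $J_{\ker}=\emptyset$, then the iterates of $M^*$ are equicontinuous on the space of probability measures, and the Julia set of almost every sequence of maps has zero area.
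\end{thm}

\begin{thm}[Cooperation Principle II, see Theorem~\ref{t:II}]\label{t:introII}
Suppose that $J_{\ker}=\emptyset$ and $J\ne\emptyset$. Then every continuous function is uniquely the sum of a function whose $M$-orbit tends to $0$ and a combination of unitary eigenvectors of $M$. These eigenvectors are locally constant on $F$ and span a finite-dimensional space. There are finitely many minimal sets. Almost surely, the orbit of a given point tends to one of them, and a neighborhood of that point is contracted.
\end{thm}

The first principle has been extended to dependent choices of maps by Sumi and Watanabe \cite{SW} and by Endo \cite{En}. For the second we know of no proof other than the original. That proof runs through twenty-three lemmas \cite[Lemmas 5.1--5.23]{S1}. It uses three separate estimates on visits of random orbits \cite[Lemmas 4.6, 5.2, 5.3]{S1}, a decomposition theorem for almost periodic operators \cite{Ly}, and an analysis of eigenfunctions on each minimal set.

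Our proof has two steps. The first is to extend the hyperbolic derivative $\|g'(z)\|_h$ from $F$ to $\CCI$. For $z\in J$ we give it the value $0$ if $g(z)\in F$ and the value $1$ if $g(z)\in J$. The result is an upper semicontinuous cocycle with values in $[0,1]$ on a \emph{compact} space, and at each point it is less than $1$ for some $g$. A few lines (Lemma~\ref{l:cocycle}) show that any such cocycle decays exponentially in mean. This one lemma replaces all three estimates. The second step is to find the limit of $M^{rn}$, for a suitable $r$, directly from the maximum principle (Proposition~\ref{p:limit}). No theory of almost periodic operators is needed, and the eigenfunctions are written down at the end.

Several ingredients come from earlier work. That a map sending a Julia point into $F$ contracts the hyperbolic metric nearby is Sumi's observation, in the proof of \cite[Lemma 5.2]{S1}. The cyclic decomposition and the Fourier bases appear in \cite[Lemma 5.16]{S1}, as consequences of the spectral theory. The Fubini step in Theorem~\ref{t:I} and the short deductions of statements 16, 17, 19 and 20 of Theorem~\ref{t:II} also follow \cite{S1}. The maximum principle is a classical tool for equicontinuous Markov operators (see \cite{Ro}), and our treatment of periods imitates that of finite Markov chains. Malicet \cite[Section 4]{Ma} and Barrientos and Malicet \cite{BM} obtain finiteness and convergence theorems for general random maps, taking local contraction or negative exponents as a hypothesis. Lemma~\ref{l:cocycle} is an elementary relative of the uniform subadditive theorem in \cite{BM}. None of these results is assumed below.

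Sections~\ref{Pre} and \ref{Results} contain the definitions and the full statements. Section~\ref{Tools} contains three short lemmas, section~\ref{Proofs} the proofs, and section~\ref{Examples} two examples.

\section{Preliminaries}\label{Pre}

Let $(Y,d)$ be a compact metric space. Let $\tau$ be a Borel probability measure on the continuous self-maps of $Y$, with the uniform topology. We always assume that $\G:=\supp\tau$ is compact and consists of open maps. Non-constant holomorphic self-maps of $\mathbb{CP}^k$, and in particular elements of Rat, are open.

\begin{df}
Let $\G_n$ be the set of compositions of $n$ elements of $\G$, with $\G_0=\{\mathrm{id}\}$, and let $G=\bigcup_{n\ge1}\G_n$. The {\bf Fatou set} $F$ is the largest open set on which $G$ is equicontinuous. We put $J=Y\setminus F$ and $J_{\ker}=\bigcap_{g\in G}g^{-1}(J)$.

For a family $H$ of maps, $H(X):=\bigcup_{h\in H}h(X)$, and $X$ is {\bf $H$-invariant} if $H(X)\subset X$. A {\bf minimal set} for $H$ is a minimal non-empty compact $H$-invariant set. If $H$ is not mentioned, it is $G$. The union of the minimal sets is denoted by $S$.
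\end{df}

\begin{rem}
Since the maps are open, $F$ is invariant. The condition $J_{\ker}=\emptyset$ says that $F$ meets every orbit $G(z)$. Every non-empty compact $H$-invariant set contains a minimal set for $H$. Distinct minimal sets for $H$ are disjoint, and in each of them every orbit of the semigroup generated by $H$ is dense.
\end{rem}

\begin{df}
Let $\PP=\tau^{\otimes\NN}$, with expectation $\EE$. For $\gamma\in\G^\NN$ we write $g_n=\gamma_n\circ\cdots\circ\gamma_1$. The law of $g_n$ has support $\G_n$. Let $J_\gamma$ be the complement of the largest open set on which $\{g_n\}$ is equicontinuous. For a minimal set $L$, let $T_L(z)=\PP(d(g_n(z),L)\to0)$.
\end{df}

\begin{df}
The operator $M\varphi=\int\varphi\circ g\,d\tau(g)$ acts with norm $1$ on the space $C(X)$ of complex continuous functions on any non-empty compact invariant set $X$, and $M^n\varphi(z)=\EE\varphi(g_n(z))$. An eigenvalue or eigenvector is {\bf unitary} if the eigenvalue has modulus one. Let $\Lambda(X)$ be the set of unitary eigenvalues of $M$ on $C(X)$, and let $\UU(X)$ be the span of the unitary eigenvectors. Define $\Lambda^*(X)$ and $\UU^*(X)$ likewise for the dual $M^*$. We put
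\[
\UU=\UU(Y),\qquad \UU^*=\UU^*(Y),\qquad \BB=\{\varphi\in C(Y)\mid \|M^n\varphi\|_\infty\to0\}.
\]
The compact space $\MM(Y)$ of Borel probability measures carries any metric inducing weak convergence.
\end{df}

\begin{df}
Let $Y=\CCI$ with the spherical distance, and let $\tau$ be a measure on Rat. A {\bf component} means a connected component of $F$. We write $\|g'(z)\|_s$ for the norm of the derivative in the spherical metric. If $\sharp J\ge3$, $g\in G$ and $z\in F$, we write $\|g'(z)\|_h$ for its norm in the hyperbolic metrics of the components.

Let $C_F$ be the space of functions in $C(\CCI)$ that are constant on each component. Let $J_{res}$ be the set of points of $J$ lying on the boundary of no component. Let $P(G)$ be the closure of the set of critical values of elements of $G$. Let $UH(G)$ be the closed set of points $z$ such that, for every disc $B$ about $z$, the degrees of $g:V\to B$ are unbounded as $g$ ranges over $G$ and $V$ over the connected components of $g^{-1}(B)$.
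\end{df}

Besides textbook theorems such as those of Montel, Hurwitz and Arzel\`a--Ascoli, we use two classical facts; see \cite[Theorems 2.11 and 8.6]{Mi}.
\begin{itemize}
\item (Schwarz--Pick) For a holomorphic map between connected hyperbolic Riemann surfaces, the hyperbolic norm of the derivative is either identically $1$ or everywhere less than $1$.
\item (Fatou) The immediate basin of an attracting fixed point of a rational map of degree at least two contains a critical point. This is needed only for statement 18 below.
\end{itemize}

\section{Results}\label{Results}

The first two theorems are \cite[Theorems 3.14 and 3.15]{S1}. We state the first in the generality of \cite[Propositions 4.7 and 4.8]{S1}, and keep the original numbering in the second.

\begin{thm}[Cooperation Principle I]\label{t:I}
Let $Y$ and $\tau$ be as in section~\ref{Pre}, and suppose that $J_{\ker}=\emptyset$. Then $\{M^n\varphi\}_n$ is equicontinuous for each $\varphi\in C(Y)$, and $\{(M^*)^n\}_n$ is equicontinuous on $\MM(Y)$. For each finite Borel measure $\mu$ on $Y$, almost surely $\mu(J_\gamma)=0$.
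\end{thm}

\begin{thm}[Cooperation Principle II]\label{t:II}
Let $\tau$ be a compactly supported probability measure on {\em Rat} with $J_{\ker}=\emptyset$ and $J\neq\emptyset$. Below, $L$ ranges over the minimal sets, $q:=\dim\UU$ and $r_L:=\dim\UU(L)$.
\begin{enumerate}
\item $\BB$ is closed, $C(\CCI)=\UU\oplus\BB$, $\UU\subset C_F$ and $q<\infty$.
\item Let $\varphi_1,\dots,\varphi_q$ be a basis of $\UU$ with $M\varphi_j=\alpha_j\varphi_j$. There are unique linear functionals $\rho_j$ such that $\varphi-\sum_j\rho_j(\varphi)\varphi_j\in\BB$ for all $\varphi$. They are continuous, form a basis of $\UU^*$, and satisfy $M^*\rho_j=\alpha_j\rho_j$, $\rho_i(\varphi_j)=\delta_{ij}$ and $\supp\rho_j\subset S$.
\item $\sharp J\ge3$.
\item For all $\gamma$ in a Borel set $\mathcal A$ of probability one, {\em(a)} every limit function of $\{g_n\}$ on a component is constant, and {\em(b)} $\|g_n'\|_h\to0$ uniformly on compact subsets of $F$.
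\item For each $z\in\CCI$ and all $\gamma$ in a Borel set of probability one depending on $z$, there is a $\delta>0$ with $\diam g_n(B(z,\delta))\to0$.
\item The number of minimal sets is finite and non-zero.
\item $S$ is compact. Let $W$ be the union of the components meeting $S$. For each $z\in\CCI$ and all $\gamma$ in a Borel set of probability one depending on $z$, the sequence $g_n(z)$ enters $W$, and $d(g_n(z),S)\to0$.
\item $\Lambda(L)$ is a cyclic group of order $r_L$. There are a generator $a_L$ and a function $\psi_L$ whose powers $\psi_L^i$ $(1\le i\le r_L)$ form a basis of $\UU(L)$ with $M(\psi_L^i)=a_L^i\psi_L^i$.
\item Restriction to $S$ is an isomorphism $\UU\to\UU(S)$ commuting with $M$.
\item $\Lambda(\CCI)=\Lambda(S)=\bigcup_L\Lambda(L)$ and $q=\sum_Lr_L$.
\item $\Lambda^*(X)=\Lambda(X)$ for $X=\CCI$, $S$ and $L$.
\item $L$ contains exactly $r_L$ minimal sets for the semigroup generated by $\G_{r_L}$.
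\item There are bases $\{\varphi_{L,i}\}$ of $\UU$ and $\{\rho_{L,i}\}$ of $\UU^*$, where $1\le i\le r_L$, with $M\varphi_{L,i}=a_L^i\varphi_{L,i}$, $\supp\rho_{L,i}=L$ and $\rho_{L,i}(\varphi_{L,j})=\delta_{ij}$. On $L$ we have $|\varphi_{L,i}|=1$ and $\varphi_{L,i}=\varphi_{L,1}^i$. On the other minimal sets $\varphi_{L,i}=0$.
\item For each $\nu\in\MM(\CCI)$, the distance from $(M^*)^n\nu$ to $\UU^*\cap\MM(\CCI)$ tends to $0$. This set is non-empty, compact and $M^*$-invariant, and has topological dimension $q-1$.
\item $T_L$ is continuous, $MT_L=T_L$ and $\sum_LT_L=1$.
\item If there are at least two minimal sets, then $T_L(J)=[0,1]$ for each $L$, and $q>1$.
\item $S$ is the closure of the set of points of $S\cap F$ that are attracting fixed points of elements of $G$.
\item If $\G$ contains a map of degree at least two, then {\em 17} holds using only elements of degree at least two, and $S\subset UH(G)\subset P(G)$.
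\item For each non-constant $\varphi\in\UU$, there are uncountably many $t$ with $\emptyset\ne\varphi^{-1}(t)\cap J\subset J_{res}$.
\item If $q>1$ and $J$ has empty interior, then there are infinitely many components.
\item If $G$ contains a loxodromic or parabolic M\"obius map, then there is exactly one minimal set, and $q=1$.
\end{enumerate}
\end{thm}

The method gives one further result, which plays no part in the proofs above. Sumi proved it under the additional hypothesis $S\subset F$ \cite[Cooperation Principle VI]{S2}. We have not found the general case in the literature.

\begin{thm}\label{t:holder}
In Theorem~\ref{t:II}, let $\pi$ be the projection onto $\UU$ along $\BB$. There are $\alpha,\eta\in(0,1)$ and $D>0$ such that $\|M^n(\varphi-\pi\varphi)\|_\alpha\le D\eta^n\|\varphi\|_\alpha$ for all $n$ and all $\alpha$-H\"older functions $\varphi$, where $\|\cdot\|_\alpha$ is the H\"older norm.
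\end{thm}

\section{Tools}\label{Tools}

\begin{lem}\label{l:cocycle}
Let $c:G\times Y\to[0,1]$ be upper semicontinuous, with $c(h\circ g,z)=c(h,g(z))\,c(g,z)$. Suppose that for each $z$ there is a $g\in G$ with $c(g,z)<1$. Then there are $A>0$ and $\lambda\in(0,1)$ such that $\EE c(g_n,z)\le A\lambda^n$ for all $n$ and $z$.
\end{lem}
\begin{proof}
The function $u_n(z)=\EE c(g_n,z)$ is upper semicontinuous by Fatou's lemma. By independence,
\[
u_{n+m}(z)=\EE\bigl[c(g_n,z)\,u_m(g_n(z))\bigr]\le u_n(z)\max u_m\le u_n(z).
\]
If $c(g,z)<1$ with $g\in\G_n$, then $c(\cdot,z)<1$ near $g$, so $u_n(z)<1$. Thus the open sets $\{u_n<1\}$ increase and cover $Y$. By compactness, $\max u_N<1$ for some $N$. The display gives $u_n\le(\max u_N)^{\lfloor n/N\rfloor}$ for $n\ge N$.
\end{proof}

\begin{lem}\label{l:enter}
Let $V$ be an open invariant set meeting every orbit. Then for each $z$, almost surely $g_n(z)\in V$ for all large $n$.
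\end{lem}
\begin{proof}
Lemma~\ref{l:cocycle} with $c(g,z)=1_{Y\setminus V}(g(z))$ gives $\PP(g_n(z)\notin V)\to0$. An orbit that enters $V$ stays there.
\end{proof}

\begin{lem}\label{l:R}
Let $\Omega\subset\CCI$ be an open set omitting at least three points. Write the hyperbolic metric of its connected components as $ds/R$, where $ds$ is the spherical metric, and put $R=0$ outside $\Omega$. Then $R$ is continuous on $\CCI$.
\end{lem}
\begin{proof}
Let $z_k\in\Omega$ tend to $a\notin\Omega$. Let $f_k:\DD\to\Omega$ be a universal covering of a connected component, with $f_k(0)=z_k$. Then $R(z_k)$ is a fixed multiple of the spherical derivative of $f_k$ at $0$. The family $\{f_k\}$ is normal by Montel's theorem. Every limit takes the value $a$, which all $f_k$ omit, so it is constant by Hurwitz's theorem. Hence $R(z_k)\to0$.
\end{proof}

\section{Proofs of the main results}\label{Proofs}

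\subsection{Proof of Theorem~\ref{t:I}}

Fix $z$. By Lemma~\ref{l:enter}, almost surely $g_n(z)\in F$ for some $n$, and this implies $z\notin J_\gamma$. Fubini's theorem, applied to the closed set $\{(\gamma,z)\mid g_n(z)\in J\text{ for all }n\}$, gives $\mu(J_\gamma)=0$ almost surely.

For $\varphi\in C(Y)$, put
\[
\Delta_\delta(\gamma)=\sup_n\sup_{y\in B(z,\delta)}|\varphi(g_n(y))-\varphi(g_n(z))|.
\]
This function is bounded and lower semicontinuous, and it tends to $0$ with $\delta$ whenever $z\notin J_\gamma$. Hence $\EE\Delta_\delta\to0$, and $\{M^n\varphi\}$ is equicontinuous at $z$. By the Arzel\`a--Ascoli theorem, $\{M^n\varphi\}$ is relatively compact in $C(Y)$. So $\nu_k\to\nu$ in $\MM(Y)$ implies $\sup_n|(\nu_k-\nu)(M^n\varphi)|\to0$ for each $\varphi$. This is the equicontinuity of $\{(M^*)^n\}$. \qed

\subsection{Contraction on the Fatou set}

From now on we assume the hypotheses of Theorem~\ref{t:II}. If $J$ were finite, then $g^{-1}(J)\subset J$ and the surjectivity of $g$ would give $g^{-1}(J)=J$ for all $g\in G$, so that $J_{\ker}=J\neq\emptyset$. Thus $J$ is infinite, which proves statement 3. Let $R$ be the function of Lemma~\ref{l:R} for $\Omega=F$.

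\begin{prop}\label{p:contr}
There are $A>0$ and $\lambda\in(0,1)$ with $\EE\|g_n'(z)\|_h\le A\lambda^n$ for all $n$ and all $z\in F$.
\end{prop}
\begin{proof}
For $g\in G$ and $z\in\CCI$, define
\[
c(g,z)=\begin{cases}\|g'(z)\|_s\,R(z)/R(g(z))&\text{if }g(z)\in F,\\ 1&\text{if }g(z)\in J.\end{cases}
\]
If $z\in F$, then $c(g,z)=\|g'(z)\|_h\le1$. If $z\in J$, then $c(g,z)=1_J(g(z))$. The cocycle identity is the chain rule when $g(z)\in F$. When $g(z)\in J$, both of its sides equal $1_J(h(g(z)))$. The function $c$ is continuous on the open set $\{(g,z)\mid g(z)\in F\}$ and equals $1$ elsewhere, so it is upper semicontinuous.

For $b\in J$, the hypothesis $J_{\ker}=\emptyset$ provides a $g$ with $c(g,b)=0$. For $z$ in a component $U$, take a point $b\in\partial U\subset J$ and such a $g$. Then $c(g,\cdot)<1$ near $b$, hence at some point of $U$. By Schwarz--Pick, $c(g,\cdot)<1$ on all of $U$. Lemma~\ref{l:cocycle} therefore applies.
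\end{proof}

\begin{lem}\label{l:as}
Statement 4 holds. Moreover, $\diam g_n(Q)\to0$ for each $\gamma\in\mathcal A$ and each compact subset $Q$ of a component.
\end{lem}
\begin{proof}
Let $\mathcal A$ be the set of $\gamma$ for which $\|g_n'\|_h\to0$ at every point of a fixed countable dense subset of $F$. Since $\sum_n\EE\|g_n'(z)\|_h<\infty$, we have $\PP(\mathcal A)=1$. Fix $\gamma\in\mathcal A$ and a universal covering $p:\DD\to U$ of a component. Lift $g_n|_U$ to $f_n:\DD\to\DD$, normalizing the covering of the target so that $f_n(0)=0$. Then
\[
\|g_n'(p(\zeta))\|_h=|f_n'(\zeta)|\,\frac{1-|\zeta|^2}{1-|f_n(\zeta)|^2},
\]
so $f_n'\to0$ on a dense set. By normality, $f_n$ and $f_n'$ tend to $0$ locally uniformly, which gives 4(b). Since $R$ is bounded, $\|g_n'\|_s\to0$ locally uniformly on $U$ as well. This gives 4(a) and the last assertion.
\end{proof}

By bounded convergence, we obtain
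\begin{equation}\label{e:flat}
M^n\varphi(x)-M^n\varphi(y)\to0\qquad\text{if $\varphi\in C(\CCI)$ and $x,y$ lie in one component.}
\end{equation}

\subsection{The limit of the transition operator}

Every point has a connected neighborhood that some element of $G$ maps into $F$. Take a finite subcover, and lengthen the corresponding compositions to a common length $N$. We obtain components $U_1,\dots,U_k$ such that
\begin{equation}\label{e:finite}
\G_n(z)\cap(U_1\cup\dots\cup U_k)\ne\emptyset\qquad\text{for all $z\in\CCI$ and $n\ge N$.}
\end{equation}
Choose $r\ge N$ such that each $U_i$ that is mapped into itself by some element of $G$ is mapped into itself by an element of $\G_r$. A common multiple of finitely many lengths will do. We call the minimal sets for $\G_r$ {\bf cells}.

\begin{lem}\label{l:cells}\
\begin{itemize}
\item[\em(a)] For each cell $K$ there are a component $U$ and an $m\in\NN$ such that $\G_{rm}(z)$ meets $U$ for every $z\in K$.
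\item[\em(b)] No component meets two cells, and there are finitely many cells.
\item[\em(c)] The map $K\mapsto K^+:=\G(K)$ permutes the cells, and its order divides $r$. The minimal sets for $G$ are exactly the unions of the cells in one cycle.
\end{itemize}
\end{lem}
\begin{proof}
(a) By \eqref{e:finite}, $K$ meets some $U=U_i$. By minimality, the relatively open sets $\{z\in K\mid\G_{rm}(z)\cap U\ne\emptyset\}$, $m\ge1$, cover $K$. In particular, some element of $G$ sends a point of $U$ into $U$, and hence maps $U$ into itself. So does an element of $\G_r$, by the choice of $r$. The sets therefore increase with $m$, and by compactness one of them is $K$.

(b) Two cells meeting one component are at distance zero by Lemma~\ref{l:as}, so they coincide. Each cell meets some $U_i$, so there are at most $k$ cells.

(c) The compact set $\G(K)$ is $\G_r$-invariant, so it contains a cell $K'$. Then $\G_{r-1}(K')$ is a non-empty compact $\G_r$-invariant subset of $K$, so it equals $K$. Hence $\G(K)=\G_r(K')=K'$. Since $\G_r(K)=K$, we get a permutation of order dividing $r$. The union of a cycle is invariant. Conversely, every non-empty compact invariant set contains a cell, and hence its whole cycle.
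\end{proof}

Let $W_K$ be the union of the components meeting the cell $K$. These sets are disjoint, and $\G(W_K)\subset W_{K^+}$. Their union $W$ is open and invariant. It meets every orbit, because every orbit closure contains a cell. By Lemma~\ref{l:enter}, the functions
\[
\chi_K(z):=\PP\bigl(g_{rn}(z)\in W_K\text{ for all large }n\bigr)
\]
therefore sum to $1$.

\begin{prop}\label{p:limit}
There are probability measures $\omega_K$ with $\supp\omega_K=K$ such that, for each $\varphi\in C(\CCI)$,
\begin{equation}\label{e:limit}
M^{rn}\varphi\ \longrightarrow\ \pi\varphi:=\sum_K\omega_K(\varphi)\,\chi_K\qquad\text{uniformly on }\CCI.
\end{equation}
Each $\chi_K$ belongs to $C_F$, equals $1$ on $K$ and vanishes on the other cells. Moreover, $M^*\omega_K=\omega_{K^+}$ and $M\chi_{K^+}=\chi_K$.
\end{prop}
\begin{proof}
\emph{On a cell.} Let $\varphi$ be real, and take $K$, $U$, $m$ as in Lemma~\ref{l:cells}(a). The numbers $\max_KM^{rn}\varphi$ decrease to a limit $\beta$. By Theorem~\ref{t:I}, a subsequence of $M^{rn}\varphi$ converges uniformly to some $\psi$, and $\psi\in C_F$ by \eqref{e:flat}. We have
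\[
\max_K\psi=\max_KM^{rm}\psi=\beta.
\]
Take $z\in K$ with $M^{rm}\psi(z)=\beta$. An average of values at most $\beta$ equals $\beta$, so by continuity $\psi=\beta$ on $\G_{rm}(z)$. This set meets $U$, so $\psi|_U=\beta$. The same argument with minima gives $\psi|_U=\lim_n\min_KM^{rn}\varphi$. Hence $M^{rn}\varphi$ converges uniformly on $K$ to a constant $\omega_K(\varphi)$. This defines a probability measure $\omega_K$ on $K$.

From $M^{rn}M\varphi=MM^{rn}\varphi$ and $\G(K)=K^+$ we get $\omega_K(M\varphi)=\omega_{K^+}(\varphi)$. So $\omega_K$ is fixed by $(M^*)^r$. Thus the lower semicontinuous function $z\mapsto\PP(g_r(z)\notin\supp\omega_K)$ has $\omega_K$-integral zero, and it vanishes on $\supp\omega_K$. This support is therefore $\G_r$-invariant, and equals $K$.

\emph{On the sphere.} By \eqref{e:flat}, $M^{rn}\varphi\to\omega_K(\varphi)$ pointwise on $W_K$. Since $M^{r(n+l)}\varphi(z)=\EE[(M^{rn}\varphi)(g_{rl}(z))]$, for each $l$ we have
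\[
\limsup_{n\to\infty}\Bigl|M^{rn}\varphi(z)-\sum_K\omega_K(\varphi)\,\PP(g_{rl}(z)\in W_K)\Bigr|\le\|\varphi\|_\infty\,\PP(g_{rl}(z)\notin W).
\]
Letting $l\to\infty$ gives \eqref{e:limit} pointwise. The convergence is uniform by equicontinuity, and $\pi\varphi\in C_F$ by \eqref{e:flat}. If $\varphi$ is $1$ on $K$ and $0$ on the other cells, then $\chi_K=\pi\varphi$, and $\pi\varphi=\varphi$ on all cells. Finally, $\pi$ commutes with $M$, so
\[
M\chi_{K^+}=\pi M\chi_{K^+}=\sum_{K'}\omega_{K'^+}(\chi_{K^+})\,\chi_{K'}=\chi_K.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{t:II}}

Statements 3 and 4 are proved above. Statement 6 and the compactness of $S$ follow from Lemma~\ref{l:cells}.

\medskip\noindent{\bf Statements 1, 2, 8--13.}
Write each minimal set $L$ as a cycle of cells $L_j$, $j\in\mathbb Z/\ell\mathbb Z$, with $L_j^+=L_{j+1}$ and $\ell=\ell(L)$. Put $a_L=e^{2\pi\sqrt{-1}/\ell}$ and
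\[
\varphi_{L,i}=\sum_ja_L^{ij}\chi_{L_j},\qquad\rho_{L,i}=\frac1\ell\sum_ja_L^{-ij}\omega_{L_j}\qquad(1\le i\le\ell).
\]
By Proposition~\ref{p:limit}, these are biorthogonal families of eigenvectors of $M$ and $M^*$, with eigenvalues $a_L^i$, and $\pi\varphi=\sum_{L,i}\rho_{L,i}(\varphi)\varphi_{L,i}$. The function $\varphi_{L,i}$ equals $a_L^{ij}$ on $L_j$ and vanishes on $S\setminus L$, and $\supp\rho_{L,i}=L$.

Let $X$ be $\CCI$, $S$ or a minimal set. Functions in $C(X)$ extend continuously to $\CCI$. So \eqref{e:limit} shows that on $C(X)$ the operators $M^{rn}$ converge strongly to the continuous projection
\[
\pi_X\varphi=\sum_{L\subset X}\sum_i\rho_{L,i}(\varphi)\,\varphi_{L,i}|_X,
\]
which commutes with $M$. As $\|M\|=1$, its kernel is $\{\varphi\mid M^n\varphi\to0\}$. Let $|a|=1$. If $M\varphi=a\varphi$, then $a^n(\varphi-\pi_X\varphi)=M^n(\varphi-\pi_X\varphi)\to0$, so $\varphi=\pi_X\varphi$. If $M^*\rho=a\rho$, then $|\rho(\varphi)|=|\rho(M^n\varphi)|$ for all $n$, so $\rho$ vanishes on the kernel and $\rho=\rho\circ\pi_X$.

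Hence the $\varphi_{L,i}|_X$ and the $\rho_{L,i}$ with $L\subset X$ are eigenbases of $\UU(X)$ and $\UU^*(X)$. In particular, $r_L=\ell(L)$ and $q$ is the number of cells. This proves 1, 8--11 and 13, with $\psi_L=\varphi_{L,1}|_L$.

In 2, statement 1 forces the $\rho_j(\varphi)$ to be the coordinates of $\pi\varphi$ in the given basis. So the $\rho_j$ are combinations of the $\omega_K$ and form the dual basis, and $\pi M=M\pi$ gives $M^*\rho_j=\alpha_j\rho_j$. For 12, each $L_j$ is $\G_\ell$-invariant, and every non-empty compact $\G_\ell$-invariant set contains a cell because $\ell$ divides $r$. So the minimal sets in question are the $L_j$.

\medskip\noindent{\bf Statement 14.}
The $\omega_K$ span $\UU^*$ and have disjoint supports. So $\UU^*\cap\MM(\CCI)$ is the $(q-1)$-simplex with vertices $\omega_K$, which $M^*$ permutes. This simplex contains $\nu\circ\pi$ and its iterates, and $(\nu-\nu\circ\pi)(M^n\varphi)=\nu(M^n(\varphi-\pi\varphi))\to0$ for each $\varphi$.

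\medskip\noindent{\bf Statements 5, 7, 15.}
Fix $z$. Consider the $\gamma$ for which every shift of $\gamma$ lies in $\mathcal A$ and $g_m(z)\in W$ for some $m$. They form a Borel set of probability one. For such $\gamma$ and $m$, the point $g_m(z)$ lies in a component $U$ containing a point $y$ of some minimal set $L$. Choose $\delta>0$ with $Q:=g_m(\overline{B(z,\delta)})\cup\{y\}\subset U$. Lemma~\ref{l:as}, applied to $Q$ and the shifted sequence, gives $\diam g_n(B(z,\delta))\to0$ and $d(g_n(z),L)\to0$. This proves 5 and 7. Since distinct minimal sets are at positive distance, it also shows that $T_L=\sum_j\chi_{L_j}$, which gives 15.

\medskip\noindent{\bf Statements 16, 19, 20.}
Let $\varphi\in C_F$ be non-constant. Its image is connected, and therefore uncountable. It is constant on the closure of each component, and each component has a boundary point in $J$. So $\varphi(J)=\varphi(\CCI)$. For 16, apply this to $T_L\in\UU$, which takes the values $0$ and $1$. For 19, note that $\varphi(F)$ is countable, and that the fiber over each $t\in\varphi(\CCI)\setminus\varphi(F)$ lies in $J_{res}$. For 20, if $F$ were dense with finitely many components, then every $\varphi\in\UU$ would have finite image and be constant.

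\medskip\noindent{\bf Statements 17, 18.}
The set $L\cap F$ is non-empty and invariant, hence dense in $L$. Let $b\in L\cap F$, and let $B$ be a hyperbolic disc about $b$ whose radius $\varepsilon$ is so small that $B$ is simply connected. By 4(b), some $f\in G$ has $\|f'\|_h\le1/4$ on $B$. Take any $h\in\G$, of degree at least two in the case of 18. By minimality, some $f_1\in G$ sends $h(f(b))$ within hyperbolic distance $\varepsilon/4$ of $b$. Then $g=f_1\circ h\circ f$ maps $B$ into the concentric disc of radius $\varepsilon/2$. By the Schwarz lemma, $g^n(b)$ converges to an attracting fixed point $z\in B$ of $g$, and $z\in L\cap F$. This proves 17 and the first part of 18.

Suppose that $\deg g\ge2$, and let $V$ be the immediate basin of $z$. It contains a critical point, so the proper map $g:V\to V$ has degree at least two. Given $l$, take a compact connected set $E\subset V$ containing $V\cap g^{-l}(z)$. For any disc $B'$ about $z$ and all large $n$, the set $E$ lies in one connected component of $g^{-n}(B')$. There $g^n$ has degree at least $2^l$. Thus $z\in UH(G)$, and $S\subset UH(G)$ because $UH(G)$ is closed. Over a disc missing $P(G)$ all the degrees equal one, so $UH(G)\subset P(G)$.

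\medskip\noindent{\bf Statement 21.}
Let $g\in G$ be loxodromic or parabolic. Its iterates converge to a single point $w$, except possibly at a repelling fixed point, which lies in $J$. Every cell meets $F$ and is invariant under $g^r$, so it contains $w$. Hence there is only one cell. \qed

\subsection{Proof of Theorem~\ref{t:holder}}

We combine Proposition~\ref{p:contr} with two standard devices: Le Page's use of a small exponent \cite{LP}, and an inequality of Doeblin--Fortet type \cite{DF}.

By \eqref{e:finite}, the continuous function $z\mapsto\EE R(g_N(z))$ is positive, so it is at least $2\varepsilon$ for some $\varepsilon>0$. Put $Q=\{R\ge\varepsilon\}$ and $p=\varepsilon/\max R$. Then $\PP(g_N(z)\in Q)\ge p$ for all $z$. Let $\kappa$ bound $\|g'\|_s$ for $g\in\G_N$, and choose $\alpha\in(0,1)$ with $\kappa^\alpha(1-p)<1$.

Let $s_n$ and $t_n$ be the maxima of $\EE\|g_n'(z)\|_s^\alpha$ over $\CCI$ and over $Q$. Proposition~\ref{p:contr} and Jensen's inequality give $t_n\to0$. Conditioning on $g_N$ gives
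\[
s_{n+N}\le\kappa^\alpha\bigl((1-p)s_n+t_n\bigr).
\]
So $s_n\to0$, and we fix $m$ with $s_m<1/4$. By the uniform continuity of $\|g'(z)\|_s^\alpha$ on $\G_m\times\CCI$, there is a $\delta>0$ such that $\EE\, d(g_m(x),g_m(y))^\alpha\le\frac12d(x,y)^\alpha$ whenever $d(x,y)<\delta$. For the H\"older seminorm this gives $[M^m\varphi]_\alpha\le\frac12[\varphi]_\alpha+2\delta^{-\alpha}\|\varphi\|_\infty$, and by iteration
\begin{equation}\label{e:DF}
[M^{lm}\varphi]_\alpha\le2^{-l}[\varphi]_\alpha+4\delta^{-\alpha}\|\varphi\|_\infty.
\end{equation}
Since $\G$ is uniformly Lipschitz, it follows that the operators $M^n$ are uniformly bounded for $\|\cdot\|_\alpha$. Hence so are $\pi$ and $A_n:=M^n(I-\pi)$. The H\"older unit ball is compact in $C(\CCI)$, so $\|A_n\varphi\|_\infty\to0$ uniformly on it. Applying \eqref{e:DF} to $A_n\varphi$ shows that $A_{lm+n}$ has H\"older operator norm less than $1$ for large $l$ and $n$. Since $A_{n+n'}=A_nA_{n'}$, the theorem follows. \qed

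\section{Examples}\label{Examples}

\begin{ex}
Let $\tau$ give mass $1/2$ to each of $z^2$ and $z^2/2$. Then $J=\{1\le|z|\le2\}$ (see \cite{HM}). In the coordinate $t=\log_2|z|$ the maps act as $2t$ and $2t-1$. So $J_{\ker}=\emptyset$, and the cells are $\{0\}$ and $\{\infty\}$. The function $T=\min\{1,\max\{0,t\}\}$ is fixed by $M$, so it equals $\chi_{\{\infty\}}$. Formula \eqref{e:limit} gives $M^n\varphi\to\varphi(0)(1-T)+\varphi(\infty)T$.
\end{ex}

\begin{ex}
Let $\G=\{z+1,\ 1+1/z\}$. Both maps preserve the right half-plane, which therefore lies in $F$. Every orbit meets this half-plane, so $J_{\ker}=\emptyset$. The parabolic fixed point $\infty$ lies in $J$ and in the unique minimal set. Thus $S\not\subset F$, and Theorem~\ref{t:holder} still applies. Polynomial examples with $S\not\subset F$ are given in \cite[Example 6.7]{S1}.
\end{ex}

\end{document}
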